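\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbL}{{\mathbb L}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cE}{{\mathscr E}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\gA}{{\mathfrak A}}
\newcommand{\gB}{{\mathfrak B}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Rang}{\operatorname{Rang}}
\newcommand{\rest}{{\restriction}}
\newcommand{\SUDWO}{{\rm SUDWO}}
\newcommand{\when}{\underline{when}}
\newcommand{\mn}{\medskip\noindent}

\begin{document}

\title[Maximality and interpolation for $\bbL^1_\kappa$]
{A short proof of maximality and interpolation for Shelah's logic $\bbL^1_\kappa$}
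\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{soft model theory, infinitary logic, Lindstr\"om theorem, interpolation, well ordering}
\subjclass[2020]{Primary 03C95; Secondary 03C75, 03C40}

\begin{abstract}
We reprove Shelah's theorem that, for $\kappa=\beth_\kappa$, the logic $\bbL^1_\kappa$ has interpolation and is the largest nice logic above $\bbL_{<\kappa,\aleph_0}$, with occurrence number $\le\kappa$, in which well ordering is strongly undefinable. We work with the infinitary sentences whose truth is unchanged by unions of sufficiently elementary $\omega$-chains. Their closure properties are immediate. Their ill-founded models come from a single ordinal which every small submodel can move upward. One separation theorem then identifies these sentences with $\bbL^1_\kappa$ and gives both maximality and interpolation.
\end{abstract}

\maketitle
\setcounter{section}{-1}

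\centerline{Annotated Content}

\mn \S0\quad A word for non-logicians

\mn \S1\quad Introduction and preliminaries

[The theorem, the plan, earlier work and definitions.]

\mn \S2\quad The logics $\bbL^1_\kappa$ and $\bbL^*_\kappa$

[The logic $\bbL^*_\kappa$ is nice, and one strategy shows $\bbL^1_\kappa\le\bbL^*_\kappa$.]

\mn \S3\quad Well ordering, maximality and interpolation

[We move an ordinal, prove the separation theorem and conclude.]

\section{A word for non-logicians}

A logic specifies which properties of structures can be written down. The logic $\bbL_{\lambda,\theta}$ allows conjunctions of fewer than $\lambda$ formulas and quantification over fewer than $\theta$ elements at once; first order logic is the case $\lambda=\theta=\aleph_0$. Two theorems distinguish first order logic. By Craig's interpolation theorem, any implication between two properties passes through a property involving only the relations they share. By Lindstr\"om's theorem, no stronger logic keeps both compactness and the L\"owenheim--Skolem property. Shelah found an infinitary logic satisfying analogues of both. Compactness is replaced by an inability to rule out infinite descending sequences.

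The proof below rests on two observations. The union of a chain of structures may acquire a descending sequence, one term at a time; so a logic which does not notice such unions cannot express well ordering. In the other direction, a descending sequence lets a game with an ordinal clock go on forever, and an endless play builds an isomorphism; so such a logic cannot see more than the game does.

\section{Introduction and preliminaries}

\subsection{Aims}

Throughout, $\kappa=\beth_\kappa$. We prove the following; the terms are defined in \S1.4 and in \ref{game}.

\begin{theorem}[Shelah]\label{main}
1) $\bbL^1_\kappa$ is a nice logic with first order substitution and occurrence number $\le\kappa$, and $\bbL^{-1}_\kappa\le\bbL^1_\kappa\le\bbL^0_\kappa$.

\noindent 2) $\bbL^1_\kappa$ satisfies \SUDWO, the strong undefinability of well ordering.

\noindent 3) $\cL\le\bbL^1_\kappa$ \when:
\begin{enumerate}
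\item[$(a)$] $\cL$ is a nice logic;
\item[$(b)$] $\cL$ has occurrence number $\le\kappa$;
\item[$(c)$] $\cL$ satisfies \SUDWO;
\item[$(d)$] $\bbL^{-1}_\kappa\le\cL$, or instead
\item[$(d)^-$] $\cL$ has first order substitution, and one of its sentences characterizes some expansion of $(\omega,<)$ up to isomorphism.
\end{enumerate}

\noindent 4) $\bbL^1_\kappa$ satisfies interpolation.
\end{theorem}

These are the results announced in the abstract of \cite{Sh12}, proved there in 2.15, 3.2, 3.4 and 3.13(1). Remark \ref{formulation} comments on two points of the formulation. The further theorems of that paper, such as those on minimality and on sums and products, are not treated here. No result of \cite{Sh12} is assumed.

\subsection{What is simplified}

We introduce an auxiliary logic $\bbL^*_\kappa$ and prove three things: $\bbL^1_\kappa\le\bbL^*_\kappa$; the logic $\bbL^*_\kappa$ satisfies (a)--(d); and every logic satisfying (a)--(d) is $\le\bbL^1_\kappa$. The savings are as follows.
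\begin{enumerate}
\item[$\circledast_1$] No closure property is verified on the game. In \cite[2.4, 2.7, 2.8, 2.11]{Sh12} the closure properties, the comparisons with the classical logics and the union lemma call for a series of arguments about plays. Here we describe one strategy (\ref{strategy}). Everything else is inherited from $\bbL^*_\kappa$, where it is routine.
\item[$\circledast_2$] In \cite[3.1]{Sh12} the ill-founded model is extracted from $(2^\mu)^+$ chains of models, built simultaneously and thinned out at each of $\omega$ stages. We use the pigeonhole principle once, in advance (\ref{shift}), and then build one chain.
\item[$\circledast_3$] In \cite[3.4]{Sh12} a family of $\kappa$ counterexamples is coded into one model, with a parametrized vocabulary. We write the sentence first and let it determine the parameters of the game, so one counterexample is enough (\ref{sep}).
\end{enumerate}

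\subsection{Earlier work}

The strategy in \ref{strategy} is essentially that of Shelah's Crucial Claim \cite[2.11]{Sh12}. Running a back-and-forth argument along a nonstandard descending sequence, and getting maximality and interpolation together, is Lindstr\"om's method \cite{Li69}, adapted to this game by Shelah; it is the last stage of \ref{sep}. Counting isomorphism types of small submodels comes from \cite[3.1]{Sh12} and is in the tradition of \cite{LE66}. The form it takes in \ref{shift}, comparing two counterexamples, is familiar from arguments with Vop\v{e}nka's principle.

The importance of unions of $\omega$-chains for this logic is well known. V\"a\"an\"anen and Veli\v{c}kovi\'c \cite{VV24} give a version of the characterization theorem in terms of submodel relations attached to formulas, which is the closest relative of our $\bbL^*_\kappa$. Kivim\"aki, V\"a\"an\"anen and Villaveces \cite{KVV} prove a union lemma for Cartagena logic and treat undefinability of well ordering for abstract logics. D\v{z}amonja and V\"a\"an\"anen \cite{DV21} compare $\bbL^1_\kappa$ with Karp's chain logic and study the chain-independent sentences. For compact $\kappa$, Shelah \cite{Sh21} has another proof of interpolation, by special models. See also the survey \cite{Va25}.

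\subsection{Preliminaries}

\begin{notation}
Symbols of a vocabulary $\tau$ have finite arity, and constants are $0$-place function symbols. The letters $\theta,\lambda$ denote infinite cardinals $<\kappa$; so $\beth_\alpha(\theta)<\kappa$ for $\alpha<\kappa$. Let
\[
\bbL[\lambda]=\bbL_{\lambda^+,\lambda^+},\qquad
\bbL^{-1}_\kappa=\bigcup_{\lambda<\kappa}\bbL_{\lambda^+,\aleph_0},\qquad
\bbL^0_\kappa=\bigcup_{\lambda<\kappa}\bbL[\lambda].
\]
The relations $\equiv_\lambda$ and $\prec_\lambda$ refer to $\bbL[\lambda]$. A partial map is \emph{$\lambda$-elementary} if it preserves the formulas of $\bbL[\lambda]$. A \emph{$\lambda$-chain} is a sequence $N_0\prec_\lambda N_1\prec_\lambda\cdots$ of length $\omega$.
\end{notation}

\begin{fact}\label{basic}
Let $|\tau|\le\lambda$ and let $M,N$ be $\tau$-models.

\noindent 1) $\bbL[\lambda](\tau)$ has at most $2^\lambda$ formulas.

\noindent 2) Any $\le2^\lambda$ elements of $M$ lie in some $X\prec_\lambda M$ of cardinality $\le 2^\lambda$.

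\noindent 3) If $g$ is a $2^\lambda$-elementary partial map from $M$ to $N$, $\Dom(g)\subseteq A\subseteq M$ and $|A|\le\lambda$, then $g$ extends to a $\lambda$-elementary map with domain $A$.
\end{fact}

\begin{proof}
1) A formula has at most $\lambda$ occurrences of symbols, drawn from a stock of $\lambda^+$.

\noindent 2) Close under witnesses $\lambda^+$ times, using (1) and $(2^\lambda)^\lambda=2^\lambda$.

\noindent 3) By (1), the $\bbL[\lambda]$-type of an enumeration of $A$ is a single formula of $\bbL[2^\lambda]$. Quantify existentially the variables for $A\setminus\Dom(g)$ and apply $g$.
\end{proof}

\begin{definition}
1) A \emph{logic} $\cL$ assigns to each $\tau$ a set $\cL(\tau)$ of sentences, each with an isomorphism-closed class of $\tau$-models, compatibly with renaming symbols and with enlarging $\tau$. Free variables are treated as new constants. We write $\cL\le\cL'$ if every sentence of $\cL(\tau)$ is equivalent to one of $\cL'(\tau)$. The \emph{occurrence number} is $\le\kappa$ if every sentence belongs to $\cL(\tau')$ for a subvocabulary $\tau'$ of size $<\kappa$.

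\noindent 2) A \emph{scheme} $I$ is a list of first order formulas, proposed as definitions of the universe, the relations and the graphs of the functions of a $\tau$-model. If in $M$ they do define a $\tau$-model, we call it $I(M)$. The logic $\cL$ is \emph{closed under $I$} if for each $\psi\in\cL(\tau)$ there is a sentence $\psi^I$ of $\cL$, in the vocabulary of $I$, such that $M\models\psi^I\Leftrightarrow I(M)\models\psi$ whenever $I(M)$ exists. It has \emph{first order substitution} if it is closed under all schemes.

\noindent 3) $\cL$ is \emph{nice} if it has the atomic formulas and is closed under $\neg,\wedge,\exists x$ and under \emph{weak} schemes. These are the schemes whose formulas have the form $x=x$, $Q(\bar x,\bar c)$ or $x_0=H(x_1,\dots,x_n,\bar c)$, with $\bar c$ constants. So we can restrict a sentence to a unary predicate, and replace functions by their graphs.

\noindent 4) $\cL$ satisfies \emph{interpolation} if, whenever $\psi_\ell\in\cL(\tau_\ell)$ for $\ell=1,2$ and $\psi_1$ implies $\psi_2$, some sentence of $\cL(\tau_1\cap\tau_2)$ follows from $\psi_1$ and implies $\psi_2$.
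\end{definition}

\begin{definition}\label{sudwo}
$\cL$ satisfies \SUDWO\ \when\ the following holds. Let $\psi\in\cL(\tau)$, where $|\tau|<\kappa$ and $\tau$ contains $\in$, $<$ and two constants to denote $\mu_1,\mu_2$. Then for every large enough cardinal $\mu_1<\kappa$ there are arbitrarily large cardinals $\mu_2<\kappa$ such that:

\smallskip\noindent if $\chi>\mu_2$ is regular and $\gA$ is a $\tau$-expansion of $(\cH(\chi),\in,<,\mu_1,\mu_2)$, with $<$ the order of the ordinals, then there are a $\tau$-model $\gB$ and $a_n,d_n\in\gB$ for $n<\omega$ satisfying
\begin{enumerate}
\item[$(\alpha)$] $\gB\models\psi$ iff $\gA\models\psi$;
\item[$(\beta)$] $\gB\models d_{n+1}<d_n<\mu_2$;
\item[$(\gamma)$] $\gB\models$ ``$a_n\subseteq a_{n+1}$ and $|a_n|\le\mu_1$'';
\item[$(\delta)$] for every $e\in\gB$ there is $n$ with $\gB\models e\in a_n$.
\end{enumerate}
We shall also prove, but never assume, Shelah's optional clause
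\begin{enumerate}
\item[$(\delta)^+$] if $\gB\models|e|\le\mu_1$, then there is $n$ with $\gB\models e\subseteq a_n$.
\end{enumerate}
\end{definition}

\begin{remark}\label{formulation}
1) The cofinality of $\chi$ is not mentioned in \cite[3.2]{Sh12}, but some restriction is needed. If $\chi$ is the limit of increasing cardinals $c_i$ $(i<\omega_1)$, then $\cH(\chi)$ satisfies the $\bbL_{\aleph_2,\aleph_0}$-sentence $\forall x\bigvee_{j<\omega_1}\bigwedge_{j\le i<\omega_1}c_i\notin x$, and no model of this sentence satisfies $(\delta)$. In \ref{main}(3) the restriction only weakens the hypothesis.

\noindent 2) Clause $(d)^-$ of \cite[3.4]{Sh12} asks for all ordinals below $\kappa$; we need only $\omega$. By \cite[1.18(3)]{Sh12}, the weak substitution in the definition of niceness may be read with first order formulas. We adopt that reading for $(d)^-$, and make no claim about $(d)^-$ under the atomic reading. Under $(d)$ the atomic reading suffices.
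\end{remark}

\section{The logics $\bbL^1_\kappa$ and $\bbL^*_\kappa$}

We first recall Shelah's definition \cite[2.1, 2.3, 2.5]{Sh12}. A \emph{partial isomorphism} is a one-to-one partial map preserving the truth values of the formulas $P(\bar x)$ and $x_0=F(x_1,\dots,x_n)$.

\begin{definition}\label{game}
1) For $\tau$-models $M_1,M_2$, a \emph{state} of the game $\Game_{\theta,\alpha}[M_1,M_2]$ is a tuple $(A^1,A^2,h^1,h^2,g,\beta,n)$ such that:
\begin{enumerate}
\item[$(a)$] $A^\ell\subseteq M_\ell$, $|A^\ell|\le\theta$, and $h^\ell:A^\ell\to\omega$ gives each member a \emph{deadline};
\item[$(b)$] $g\subseteq A^1\times A^2$ is a partial isomorphism; the members of its domain and range are called \emph{matched}, and their deadlines are $<n$;
\item[$(c)$] $\beta\le\alpha$ is the \emph{clock}, and $n<\omega$ is the number of the next move.
\end{enumerate}
2) The players are AIS and ISO. Initially the sets and functions are empty, $\beta=\alpha$ and $n=0$; if this is not a state, ISO loses. In move $n$, AIS picks $\gamma<\beta$, a side $\iota\in\{1,2\}$, and a set $A$ of size $\le\theta$ with $A^\iota\subseteq A\subseteq M_\iota$. ISO answers with a state having clock $\gamma$ and number $n+1$, in which $h^1,h^2,g$ are extended and:
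\begin{enumerate}
\item[$(a)$] $A^\iota$ becomes $A$, the new members receiving deadlines $>n$;
\item[$(b)$] the matched elements of side $\iota$ are exactly those with deadline $\le n$;
\item[$(c)$] $A^{3-\iota}$ is enlarged only by the partners of these elements.
\end{enumerate}
A player with no legal move loses.

\noindent 3) $\cE^1_{\theta,\alpha}$ is the equivalence relation on $\tau$-models generated by ``ISO has a winning strategy in $\Game_{\theta,\alpha}[M_1,M_2]$''.

\noindent 4) A sentence of $\bbL^1_\kappa(\tau)$ is given by $\theta<\kappa$, $\alpha<\theta^+$, a vocabulary $\tau'\subseteq\tau$ of size $\le\theta$, and a union $K$ of $\cE^1_{\theta,\alpha}$-classes of $\tau'$-models. It holds in $M$ iff $M\rest\tau'\in K$.
\end{definition}

The logic with which we actually work has no game in it.

\begin{definition}
Let $|\tau|\le\lambda$. A sentence $\varphi\in\bbL[\lambda](\tau)$ is \emph{$\lambda$-continuous} \when, for every $\lambda$-chain $\langle N_n:n<\omega\rangle$ of $\tau$-models,
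\[
N_0\models\varphi\quad\Longleftrightarrow\quad\bigcup_{n<\omega}N_n\models\varphi .
\]
This persists if $\lambda$ and $\tau$ are increased. The logic $\bbL^*_\kappa$ consists of the sentences which are $\lambda$-continuous for some $\lambda<\kappa$, in some subvocabulary of size $\le\lambda$.
\end{definition}

\begin{claim}\label{nice}
Every sentence of $\bbL_{\lambda^+,\aleph_0}$ is $\lambda$-continuous. The logic $\bbL^*_\kappa$ is nice, has first order substitution and occurrence number $\le\kappa$, and $\bbL^{-1}_\kappa\le\bbL^*_\kappa\le\bbL^0_\kappa$.
\end{claim}

\begin{proof}
Atomic sentences are $\lambda$-continuous, and $\lambda$-continuity is plainly preserved by negation and by conjunctions of $\le\lambda$ sentences.

Let $\varphi(c)$ be $\lambda$-continuous and let $N$ be the union of a $\lambda$-chain $\langle N_n:n<\omega\rangle$. For $a\in N_k$ the models $(N_n,a)$, $n\ge k$, form a $\lambda$-chain, so $N_k\models\varphi[a]$ iff $N\models\varphi[a]$. As $N_0\equiv_\lambda N_k$, it follows that $\exists x\,\varphi(x)$ is $\lambda$-continuous. By induction, so is every sentence of $\bbL_{\lambda^+,\aleph_0}$. In particular, each $N_n$ is a first order elementary submodel of $N$.

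For a scheme $I$ and a $\lambda$-continuous $\varphi$, let $\varphi^I$ be the usual translation of $\varphi$, conjoined with the $\bbL_{\lambda^+,\aleph_0}$-sentence ``$I$ defines a model''. The latter holds in all of $N,N_0,N_1,\dots$ or in none. If it holds, the models $I(N_n)$ form a $\lambda$-chain with union $I(N)$. So $\varphi^I$ is $\lambda$-continuous. The remaining assertions hold by definition.
\end{proof}

Here is the only strategy we have to construct.

\begin{claim}\label{strategy}
ISO has a winning strategy in $\Game_{\theta,\alpha}[M,N]$ \when:
\begin{enumerate}
\item[$(a)$] $|\tau|\le\theta$, $\alpha<\kappa$ and $\lambda=\beth_\alpha(\theta)$;
\item[$(b)$] $N$ is the union of a $\lambda$-chain $\langle N_n:n<\omega\rangle$ of $\tau$-models;
\item[$(c)$] $M\equiv_\lambda N_0$.
\end{enumerate}
\end{claim}

\begin{proof}
ISO maintains the following, which holds initially by (c):
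\begin{enumerate}
\item[$\boxplus$] before move $n$, if the clock is $\beta$, then $g$ is a $\beth_\beta(\theta)$-elementary partial map from $M$ to $N_n$.
\end{enumerate}
In move $n$, an element added by AIS gets deadline $n+1$ if it is on the side of $M$. If it is on the side of $N$, it gets the least $k>n$ such that it lies in $N_k$. An element added as a partner gets deadline $n$; on the side of $N$ it will be chosen in $N_n$. Hence, just before move $n$, the elements with deadline $\le n$ are all of $A^1$ on the first side, and exactly $A^2\cap N_n$ on the second.

Let AIS pick $\gamma<\beta$, $\iota$ and $A$. Since $2^{\beth_\gamma(\theta)}\le\beth_\beta(\theta)$, Fact \ref{basic}(3) extends $g$ to a $\beth_\gamma(\theta)$-elementary map from $M$ to $N_n$, with domain $A^1$ if $\iota=1$, and with range $A^2\cap N_n$ if $\iota=2$. This is a partial isomorphism into $N$, and all matched elements have deadlines $\le n$. So it gives a legal answer. As $N_n\prec_\lambda N_{n+1}$, condition $\boxplus$ is preserved. Thus ISO can always move, while the clock eventually stops AIS.
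\end{proof}

\begin{conclusion}\label{below}
$\bbL^1_\kappa\le\bbL^*_\kappa$.
\end{conclusion}

\begin{proof}
Let $K$ be a union of $\cE^1_{\theta,\alpha}$-classes of $\tau$-models, with $|\tau|\le\theta$, and let $\lambda=\beth_\alpha(\theta)$. By \ref{strategy} for constant chains, $K$ is closed under $\equiv_\lambda$. So $K$ is defined by the disjunction $\varphi$ of the complete $\bbL[\lambda]$-theories of its members. By \ref{basic}(1), $\varphi\in\bbL[\lambda']$ for $\lambda'=2^{2^\lambda}$. By \ref{strategy} with $M=N_0$, it is $\lambda'$-continuous.
\end{proof}

\begin{remark}
In \cite[2.5]{Sh12}, $K$ is a union of at most $\beth_{\alpha+1}(\theta)$ classes. This is no restriction. Nothing is matched in move $0$, so for $\alpha>0$ the strategy needs only $M\equiv_{\beth_\gamma(\theta)}N_0$ for all $\gamma<\alpha$; for $\alpha=0$ only atomic sentences matter. Thus the class of a model is determined by the truth values of at most $\beth_\alpha(\theta)$ sentences.
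\end{remark}

\section{Well ordering, maximality and interpolation}

We begin by finding an ordinal which can always be moved upward.

\begin{claim}\label{shift}
Assume $|\tau|\le\lambda$, $\nu=2^\lambda$, and $\gA$ is a $\tau$-model whose universe includes $(2^\nu)^+$. Call $X$ \emph{small} if $X\prec_\lambda\gA$ and $\|X\|\le\nu$. Then there is $\xi<(2^\nu)^+$ such that every small $X$ containing $\xi$ has a $\lambda$-elementary embedding $j$ into $\gA$ for which $j(\xi)$ is an ordinal $>\xi$.
\end{claim}

\begin{proof}
Otherwise choose a counterexample $X_\xi$ for each $\xi<(2^\nu)^+$. The pairs $(X_\xi,\xi)$ have at most $2^\nu$ isomorphism types. So for some $\xi<\xi'$ there is an isomorphism from $(X_\xi,\xi)$ onto $(X_{\xi'},\xi')$. This is an embedding which $X_\xi$ was supposed not to have.
\end{proof}

\begin{conclusion}\label{wo}
$\bbL^*_\kappa$ satisfies \SUDWO, including clause $(\delta)^+$.
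\end{conclusion}

\begin{proof}
Let $\psi$ be $\lambda$-continuous, with $|\tau|\le\lambda$, and let $\nu=2^\lambda$. Take any cardinals $\mu_1\ge\nu$ and $\mu_2\ge\mu_1+(2^\nu)^+$ below $\kappa$. Let $\gA$ be as in \ref{sudwo}, and let $\xi$ be given by \ref{shift}.

Using \ref{basic}(2), start with a small $X_0\ni\xi$. Given a small $X_n\ni\xi$, choose a $\lambda$-elementary $j_n:X_n\to\gA$ with $j_n(\xi)>\xi$, and let
\[
b_n=\Rang(j_n)\cup\bigcup\{e\in\Rang(j_n):|e|\le\mu_1\}.
\]
Then $|b_n|\le\mu_1$, so $b_n\in\cH(\chi)$. Choose a small $X_{n+1}\supseteq\Rang(j_n)\cup\{\xi,b_n\}$. Let $\gB$ be the direct limit of
\[
X_0\xrightarrow{\ j_0\ }X_1\xrightarrow{\ j_1\ }X_2\xrightarrow{\ j_2\ }\cdots,
\]
with embeddings $i_n=i_{n+1}\circ j_n:X_n\to\gB$. Put $d_n=i_n(\xi)$ and $a_n=i_{n+1}(b_n)$.

The ranges of the $i_n$ form a $\lambda$-chain with union $\gB$, and $X_0\prec_\lambda\gA$. So $(\alpha)$ holds, and by \ref{nice} each $i_n$ is first order elementary. Clause $(\beta)$ holds because $\xi<\mu_2$ and, in $\gB$,
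\[
d_{n+1}=i_{n+1}(\xi)<i_{n+1}(j_n(\xi))=d_n .
\]
By the choice of $b_n$, each $e\in\Rang(i_n)$ satisfies $e\in a_n$ in $\gB$, and also $e\subseteq a_n$ if $\gB\models|e|\le\mu_1$. This gives $(\delta)$ and $(\delta)^+$. Finally $\gB\models|a_n|\le\mu_1$ and $a_n\in\Rang(i_{n+1})$, so $\gB\models a_n\subseteq a_{n+1}$, which gives $(\gamma)$.
\end{proof}

The next theorem uses the definition of the game, but none of the properties of $\bbL^1_\kappa$.

\begin{theorem}\label{sep}
\underline{Separation Theorem.} Assume:
\begin{enumerate}
\item[$(A)$] $\cL$ satisfies the hypotheses of \ref{main}(3);
\item[$(B)$] $\tau_1,\tau_2$ are relational vocabularies of size $<\kappa$, and $\tau_0=\tau_1\cap\tau_2$;
\item[$(C)$] $\psi_1\in\cL(\tau_1)$ and $\psi_2\in\cL(\tau_2)$ have no common model.
\end{enumerate}
Then there is $\theta$ with $|\tau_0|\le\theta<\kappa$ such that $M_1\rest\tau_0$ and $M_2\rest\tau_0$ are not $\cE^1_{\theta,\theta}$-equivalent whenever $M_1\models\psi_1$ and $M_2\models\psi_2$.
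\end{theorem}

\begin{proof}
\underline{Stage A}: Codes.

A \emph{code} is a pair of sets $(u,r)$ with $u\ne\emptyset$. The code of a $\tau_0$-model $M$ consists of its universe and of $\{(P,\bar a):P\in\tau_0,\ \bar a\in P^M\}$. A partial isomorphism between codes $(u,r)$ and $(u',r')$ is a one-to-one partial map $g$ from $u$ to $u'$ such that $(c,\bar a)\in r\Leftrightarrow(c,g(\bar a))\in r'$ for all sets $c$ and all finite sequences $\bar a$ from $\Dom(g)$. So the game and $\cE^1$ make sense for codes, and are described by formulas of set theory not mentioning $\tau_0$. We express ``ISO wins'' by: some set $W$ of states contains the initial state, and every legal move from a state in $W$ has a legal answer in $W$.

Fix a finite set $T$ of first order sentences, true in $(\cH(\chi),\in)$ for every regular uncountable $\chi$, which supplies the elementary facts used below. These are extensionality; the existence and usual properties of pairs, $x\cup y$, $x\cap y$, $\omega$, functions and finite sequences; and the rules for comparing cardinalities, including $\mu+\mu=\mu$ for infinite $\mu$.

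If $\gB\models T$ has constants $c_P$ $(P\in\tau_0)$, each code $m=(u,r)$ of $\gB$ determines a $\tau_0$-model $\gB[m]$. Its universe is $\{x:\gB\models x\in u\}$, and $P(\bar x)$ holds iff $\gB\models(c_P,\langle\bar x\rangle)\in r$. This is a scheme with parameter $m$.

\mn\underline{Stage B}: The sentence.

Use $\in,<$ and constants $\mu_1,\mu_2,m_1,m_2$ and $c_P$ $(P\in\tau_0)$. We find a sentence $\psi^*$ of $\cL$, with fewer than $\kappa$ auxiliary symbols, whose models $\gB$ satisfy:
\begin{enumerate}
\item[$(*)_1$] $T$ holds in $\gB$, and so does ``$<$ is the order of the ordinals, $\mu_1\le\mu_2$ are infinite cardinals, and $m_1,m_2$ are $\cE^1_{\mu_2,\mu_2}$-equivalent codes'';
\item[$(*)_2$] the natural numbers of $\gB$ are standard;
\item[$(*)_3$] $\gB[m_\ell]$ can be expanded to a model of $\psi_\ell$, for $\ell=1,2$.
\end{enumerate}
Conversely, in any expansion of $(\cH(\chi),\in)$ satisfying these clauses it will be possible to interpret the auxiliary symbols so that $\psi^*$ holds.

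Clause $(*)_1$ is first order. For $(*)_3$, take a fresh unary predicate $U_\ell$ and a fresh copy of $\tau_\ell$, and restrict the copy of $\psi_\ell$ to $U_\ell$. Under $(d)$, add the $\bbL^{-1}_\kappa$-sentences expressing $(*)_2$ and saying that $U_\ell$ and the copies of the symbols of $\tau_0$ describe $\gB[m_\ell]$.

Under $(d)^-$, substitute instead the first order definition of $\gB[m_\ell]$ for $U_\ell$ and for these copies. For $(*)_2$, apply the sentence given by $(d)^-$ to the natural numbers of $\gB$ with their order, using fresh symbols for the rest of its vocabulary. A function value which is not a natural number is read as $0$.

\mn\underline{Stage C}: The isomorphism.

Let $\mu_1\le\mu_2$ be given by \SUDWO\ for $\psi^*$, with $\mu_1\ge|\tau_0|+\aleph_0$. We show that $\theta=\mu_2$ is as required. If not, let $M_1,M_2$ be a counterexample. Take a regular $\chi>\mu_2$ such that $\cH(\chi)$ contains $\tau_0$, the models $M_1,M_2$, and the finitely many codes and sets $W$ witnessing their equivalence. Interpret $m_\ell$ as the code of $M_\ell\rest\tau_0$, and $c_P$ as $P$. Then $\cH(\chi)$ expands to a model of $\psi^*$. So \SUDWO\ gives $\gB\models\psi^*$ and $a_n,d_n$ satisfying $(\beta),(\gamma),(\delta)$. Now:
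\begin{enumerate}
\item[$(*)_4$] if $\gB\models$ ``ISO wins $\Game_{\mu_2,\mu_2}[m,m']$'', then $\gB[m]\cong\gB[m']$.
\end{enumerate}
[Why? Let $W$ be a witness in $\gB$. Working outside $\gB$, choose members $\mathbf s_0,\mathbf s_1,\dots$ of $W$, starting with the initial state. Let $\mathbf s_{n+1}$ answer the following move from $\mathbf s_n$: AIS sets the clock to $d_n$, picks $\iota=1$ or $\iota=2$ as $n$ is even or odd, and adds to $A^\iota$ all members of $a_n$ on side $\iota$. This move is legal in $\gB$ by $(\beta)$ and $(\gamma)$.

The union $g$ of the maps in these states is a partial isomorphism from $\gB[m]$ to $\gB[m']$. By $(\gamma)$ and $(\delta)$, every element on side $\iota$ enters $A^\iota$ at some move. Its deadline is standard by $(*)_2$, so it is matched after every sufficiently late move on side $\iota$. Hence $g$ is total and onto.]

\smallskip
By $(*)_1$, in $\gB$ a finite sequence of codes leads from $m_1$ to $m_2$, with ISO winning on each adjacent pair. By $(*)_2$ this sequence is really finite, so $(*)_4$ gives $\gB[m_1]\cong\gB[m_2]$. Transporting the expansions from $(*)_3$ along this isomorphism yields a common model of $\psi_1$ and $\psi_2$, contrary to $(C)$.
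\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a model $M$, let $M'$ be the relational model obtained by replacing functions by their graphs. The game is the same for $M_1,M_2$ as for $M_1',M_2'$. In a nice logic, each sentence $\psi$ has a relational version $\psi'$ with $M\models\psi\Leftrightarrow M'\models\psi'$.

\mn 3) Let $\psi\in\cL(\tau)$; by (b) we may assume $|\tau|<\kappa$. Apply \ref{sep} to $\psi'$ and $\neg\psi'$, in the same vocabulary. For the resulting $\theta$, the models of $\psi$ form a union of $\cE^1_{\theta,\theta}$-classes. So $\psi$ is equivalent to a sentence of $\bbL^1_\kappa(\tau)$.

\mn 1), 2) By \ref{nice} and \ref{wo}, the logic $\bbL^*_\kappa$ satisfies the hypotheses of (3), so $\bbL^*_\kappa\le\bbL^1_\kappa$. With \ref{below}, the two logics are equivalent. Hence $\bbL^1_\kappa$ has the properties in \ref{nice} and \ref{wo}.

\mn 4) Let $\psi_\ell\in\bbL^1_\kappa(\tau_\ell)$, where $\psi_1$ implies $\psi_2$. We may assume $|\tau_1|,|\tau_2|<\kappa$. Conjoin each of $\psi_1'$ and $\neg\psi_2'$ with the $\bbL^{-1}_\kappa$-sentence saying that the graph predicates in its vocabulary are graphs of functions. The two resulting sentences have no common model. By (1) and (2) we may apply \ref{sep} to them, obtaining $\theta$. Let $K$ be the union of the $\cE^1_{\theta,\theta}$-classes of the $(\tau_1\cap\tau_2)$-reducts of the models of $\psi_1$. Then $K$ defines a sentence of $\bbL^1_\kappa(\tau_1\cap\tau_2)$. It follows from $\psi_1$, and by the choice of $\theta$ it implies $\psi_2$.
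\end{proof}

\end{document}
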